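# Brunnian Links and a Determinantal Cocycle on the Kontsevich Graph Complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit cocycle on the Kontsevich graph complex with twisted coefficients, in every loop order and every excess. It sends a graph to the exterior product of the squares of its edge classes, and it is nonzero exactly on the 3-edge-connected graphs. We prove that on 3-valent graphs with $g$ loops, each of its $\exp((\pi+o(1))\sqrt g)$ irreducible components is nontrivial. This gives finite type invariants of Brunnian string links that vanish on all claspers whose skeleton has an edge cut of size at most two. It also gives a maximal rank theorem for quadratic differentials on a general curve.

## 1. Introduction

### 1.1. Motivation and main results

The 3-valent part of the homology of the Kontsevich graph complex ([Kon]) is the space of 3-valent graphs modulo the IHX relation. Its odd version governs finite type invariants in dimension three ([BN, Hab]). Its even version gives rational homotopy classes of $B\mathrm{Diff}_\partial(D^{2k})$ ([Wa]). Botvinnik and Watanabe recently extended the graph surgery behind these classes to vertices of higher valence, using families of Brunnian string links ([BW]).

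Such realization theorems are useful only when one can show that a combination of graphs is nonzero. For this one needs weight systems, that is, functions on graphs that satisfy IHX. The standard source is metrized Lie algebras, and it belongs to the odd version. We construct weight systems directly in the even version. They have coefficients in representations of $GL(H^1(\Gamma))$, which are the coefficients that arise when legs are attached to $\Gamma$.

An oriented edge $e$ of a graph $\Gamma$ is a cellular 1-cochain, so it defines a class $p_e\in H^1(\Gamma)=H^1(\Gamma;\mathbb Q)$. The square $p_e^2\in S^2H^1(\Gamma)$ does not depend on the direction of $e$. For an orientation $o=e_1\wedge\dots\wedge e_r$ of the set of all edges, we put
$$P(\Gamma,o)=p_{e_1}^2\wedge\dots\wedge p_{e_r}^2\in\Lambda^rS^2H^1(\Gamma).\tag{1.1}$$

A *shifted diagram of rank $g$* is a subset $D$ of $\{(i,j)\mid 1\le i\le j\le g\}$ that is downward closed for the componentwise order. Its *weight* is the partition $\lambda(D)=\sum_{(i,j)\in D}(\varepsilon_i+\varepsilon_j)$. The irreducible summands of $\Lambda^rS^2\mathbb Q^g$ are the Schur modules $S_{\lambda(D)}\mathbb Q^g$ with $|D|=r$ (Theorem 2.1).

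Let $\mathcal A_g(V)$ be the space of 3-valent graphs with $g$ loops and coefficients in $V$, modulo IHX. Let $\overline{\mathcal A}_g(V)$ be its quotient by the graphs that can be disconnected by removing at most two edges. See §2.1 for details.

**Theorem A (Main Theorem).** *Let $g\ge2$.*

1. *The function $P$ is a cocycle on the $g$-loop part of the Kontsevich graph complex, in every excess.*
2. *We have $P(\Gamma,o)\ne0$ if and only if $\Gamma$ is 3-edge-connected.*
3. *Let $D$ be a shifted diagram of rank $g$ with $|D|=3g-3$. Then the $S_{\lambda(D)}$-component of $P$ is nonzero on some 3-valent graph with $g$ loops. Hence*
$$\overline{\mathcal A}_g\bigl(S_{\lambda(D)}H_1\bigr)\ne0.$$

*The number of such diagrams $D$ is $\exp((\pi+o(1))\sqrt g)$.*

For $g=3$ there is only one diagram, and its coefficient system is trivial. In this case Theorem A recovers the nontriviality of the tetrahedron, which is the class used in [Wa] for $D^4$. So Theorem A extends that class to a family in all loop orders.

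A twist by the determinant exchanges the even and odd versions. For $\lambda=\lambda(D)$ and an integer $j\ge\lambda_1$, put
$$\mu(D,j)=(j-\lambda_g,\dots,j-\lambda_1),\qquad L=|\mu(D,j)|=jg-6(g-1).$$
The *skeleton* of a Jacobi diagram is the 3-valent graph left after its legs are removed.

**Corollary B.** *Let $D$ be as in Theorem A(3), and let $j\ge\lambda_1(D)$ be odd.*

1. *Consider connected $g$-loop Jacobi diagrams with legs labelled by $1,\dots,L$. Impose AS, IHX and commutation of adjacent legs, and set to zero every diagram whose skeleton is not 3-edge-connected. The resulting $\mathfrak S_L$-module contains the irreducible module of type $\mu(D,j)$.*
2. *Suppose $L>0$. There is a rational finite type invariant of degree $g-1+L$ of $L$-component string links with the following property. Among surgeries on the trivial string link along the diagrams in (1), it vanishes whenever the skeleton is not 3-edge-connected, and it is nonzero for some diagram. All these string links are Brunnian.*

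A 3-valent graph also determines a stable curve, and this gives a consequence of a different kind.

**Corollary C.** *Let $X$ be a general complex curve of genus $g\ge2$, and let $\omega_1,\dots,\omega_g$ be a general basis of $H^0(X,K_X)$. For every shifted diagram $D$ of rank $g$ with $|D|=3g-3$, the products $\omega_i\omega_j$, $(i,j)\in D$, form a basis of $H^0(X,K_X^{2})$.*

### 1.2. Earlier work, and what is not proved

The identity behind Theorem A(1) at a 4-valent vertex is Mandelstam's identity $s+t+u=\sum p_i^2$. It is also the image of the lantern relation in the symplectic group. Related solutions of the Jacobi identity, built from second order differential operators, occur in the theory of colour–kinematics duality (see e.g. [BJ]).

The forms $p_e^2$ span the cones in the image of the tropical Torelli map ([BMV]). Their linear independence in Theorem A(2) is known in that context, and as Noether's theorem for graph curves ([BE]). We include its short proof. The treatment of legs as twisted coefficients follows Moskovich–Ohtsuki ([MO]) and Kuperberg ([Kup]). To our knowledge, the use of (1.1) as a cocycle on the graph complex and Theorem A(3) are new.

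These results fall short of the central open problems of the subject. They give no new classes with trivial coefficients, and hence no new classes for the disk itself. They do not decide whether rational Vassiliev invariants detect the orientation of knots (see §6). Nontriviality is proved only in excess $0$.

### 1.3. Organization of the paper

In Section 2, we fix notation and recall the results that we use. In Section 3, we prove Theorem A(1) and (2). In Section 4, we prove Theorem A(3) by induction on the loop order. In Section 5, we deduce Corollaries B and C. In Section 6, we give examples and open problems.

## 2. Preliminaries on graph complexes with coefficients

### 2.1. The complex

All graphs are finite and connected, with vertices of valence at least $3$. Loops and multiple edges are allowed. The loop order is $g=\dim H^1(\Gamma)$, and the excess is $3g-3-|E(\Gamma)|$.

The classes $p_e$ span $H^1(\Gamma)$. The only relations are that reversing $e$ changes the sign of $p_e$, and that the outgoing classes at each vertex sum to zero. Thus a linear map $\phi\colon H^1(\Gamma)\to N$ is the same as an $N$-valued flow on $\Gamma$. We write $\phi(e)$ for $\phi(p_e)$.

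Let $V$ be a rational representation of $GL_g$, regarded as a functor on $g$-dimensional vector spaces and their isomorphisms. The complex $\mathcal{GC}_g(V)$ is spanned by triples $(\Gamma,o,v)$, where $\Gamma$ has $g$ loops, $o$ is an orientation of $\mathbb R^{E(\Gamma)}$, and $v\in V(H^1(\Gamma))$. A triple is linear in $v$ and changes sign with $o$. Isomorphic triples are identified. The boundary is
$$\partial(\Gamma,o,v)=\sum_{\Gamma'}(\Gamma',\,e'\wedge o,\,v).\tag{2.1}$$
The sum is over all vertices, and over all unordered partitions of the half-edges at the vertex into two parts of size at least $2$. The graph $\Gamma'$ is obtained by splitting the vertex accordingly, and $e'$ is the new edge. We identify $H^1(\Gamma)$ with $H^1(\Gamma')$ by contracting $e'$. This identification preserves $p_e$ for every old edge $e$.

For trivial $V$, this is the complex $\mathcal{GC}$ of [BW]. The homology in excess $0$ is $\mathcal A_g(V)$. It is the span of the 3-valent triples modulo the boundaries of the triples of excess $1$, which are the IHX relations.

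All our identifications preserve the lattice $H^1(\Gamma;\mathbb Z)$. Hence the coefficient system $\det^{2}$ is canonically trivial.

### 2.2. Exterior powers of quadratic forms

Let $N$ have basis $x_1,\dots,x_g$. Let $\xi_{ij}$, $i\le j$, be the coordinates on $S^2N$ for the basis $x_ix_j$. For a shifted diagram $D$, put
$$\xi_D=\bigwedge_{(i,j)\in D}\xi_{ij}\in(\Lambda^{|D|}S^2N)^*.$$

**Theorem 2.1** (Littlewood, Kostant; see [Kos] or [How, §4.4]). *The $GL(N)$-module $(\Lambda^rS^2N)^*$ is the direct sum of the pairwise non-isomorphic irreducible modules $S_{\lambda(D)}N^*$, where $D$ runs over the shifted diagrams of rank $g$ with $|D|=r$. The summand for $D$ has highest weight vector $\xi_D$.*

### 2.3. Jacobi diagrams

Let $\mathcal P_g(V)$ be defined like $\mathcal A_g(V)$, but with cyclic orders at the vertices and the usual AS and IHX relations. We use two known facts.

**Lemma 2.2** ([CV]; see also [Kup, §2.3]). *There is an isomorphism $\mathcal P_g(V)\cong\mathcal A_g(V\otimes\det)$ that preserves the underlying graphs.*

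**Lemma 2.3** ([Kup, Lemma 3.1]). *The space of connected $g$-loop Jacobi diagrams with legs labelled by $1,\dots,L$, modulo AS, IHX and commutation of adjacent legs, is canonically isomorphic to $\mathcal P_g((H^1)^{\otimes L})$. A leg attached to an edge $e$ of the skeleton corresponds to the factor $\pm p_e$.*

## 3. The cocycle

The element $P(\Gamma,o)$ changes sign with $o$ and is natural for isomorphisms of graphs. Hence
$$(\Gamma,o,v)\longmapsto\langle v,P(\Gamma,o)\rangle$$
is a well-defined cochain on the $r$-edge part of $\mathcal{GC}_g((\Lambda^rS^2H^1)^*)$.

**Lemma 3.1.** *Let $\ell\ge3$, and let $p_1,\dots,p_\ell$ be vectors with sum zero. Put $p_I=\sum_{i\in I}p_i$. Then*
$$\sum_{\{I,I^c\}}p_I^2=(2^{\ell-3}-1)\sum_{i=1}^\ell p_i^2,$$
*where the left sum is over the unordered partitions of $\{1,\dots,\ell\}$ into two parts of size at least $2$.*

*Proof.* Since $\sum_{i\ne j}p_ip_j=-\sum_ip_i^2$, the sum over all subsets is
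$$\sum_Ip_I^2=2^{\ell-1}\sum_ip_i^2+2^{\ell-2}\sum_{i\ne j}p_ip_j=2^{\ell-2}\sum_ip_i^2.$$
We have $p_I^2=p_{I^c}^2$, so the sum over all unordered partitions is half of this. The partition with an empty part contributes $0$. The partitions with a part of size one contribute $\sum_ip_i^2$. ∎

*Proof of Theorem A(1).* For a term of (2.1), we have
$$P(\Gamma',e'\wedge o)=p_{e'}^2\wedge P(\Gamma,o).$$
Fix a vertex of $\Gamma$ with outgoing classes $p_1,\dots,p_\ell$. For the splitting $\{I,I^c\}$, the new edge has class $\pm p_I$. By Lemma 3.1, the splittings of this vertex contribute
$$(2^{\ell-3}-1)\sum_ip_i^2\wedge P(\Gamma,o).$$
Each $p_i^2$ is one of the factors of $P(\Gamma,o)$, so every term vanishes. ∎

*Proof of Theorem A(2).* If $e$ is a bridge, then $p_e=0$. If $\{e,e'\}$ is a minimal edge cut, then $p_e=\pm p_{e'}$. In both cases $P(\Gamma,o)=0$.

Suppose that $\Gamma$ is 3-edge-connected, and let $e$ be an edge. We find cycles $C_e,C_e'$ whose only common edge is $e$. If $e$ is a loop, take $C_e=C_e'=e$. Otherwise, Menger's theorem gives two edge-disjoint paths in $\Gamma-e$ between the endpoints of $e$, and we close each of them by $e$.

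There is a linear functional on $S^2H^1(\Gamma)$ that sends $p^2$ to $p(C_e)\,p(C_e')$. It takes the value $\pm1$ on $p_e^2$, and the value $0$ on $p_f^2$ for every other edge $f$. Hence the elements $p_e^2$ are linearly independent. ∎

## 4. Adding a chord: Proof of Theorem A(3)

For a rational vector space $N$ of dimension $g\ge2$, let
$$U(N)\subset\Lambda^{3g-3}S^2N$$
be the span of the elements $\phi_*P(\Gamma,o)$. Here $\Gamma$ runs over the 3-valent graphs with $g$ loops, and $\phi$ runs over the linear maps $H^1(\Gamma)\to N$.

This is a $GL(N)$-submodule. The element $\phi_*P(\Gamma,o)$ is polynomial in $\phi$, and isomorphisms are Zariski dense among linear maps. So $U(N)$ is already spanned by the elements for which $\phi$ is an isomorphism.

**Lemma 4.1.** *Let $g\ge3$ and $N=N'\oplus\mathbb Qc$. For $\psi\in U(N')$ and $v,v'\in N'$, we have*
$$\psi\wedge c^2\wedge cv\wedge cv'\in U(N).$$

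*Proof.* The expression is linear in each of $\psi$, $v$ and $v'$. We may therefore assume that $\psi=\phi_*P(\Gamma_0,o_0)$, where $\Gamma_0$ has $g-1$ loops and $\phi\colon H^1(\Gamma_0)\to N'$ is an isomorphism. The values of $\phi$ on edges span $N'$. So we may also assume that $v=\phi(e)$ and $v'=\phi(e')$ for edges $e,e'$. If $e=e'$, the expression is zero. Suppose $e\ne e'$.

Subdivide $e$ into $e_1,e_2$ and $e'$ into $e_1',e_2'$, keeping the directions. Join the two new vertices by an edge $f$. The result is a 3-valent graph $\Gamma$ with $g$ loops. We regard $\phi$ as a flow on $\Gamma$ that vanishes on $f$.

Choose a simple oriented cycle $Z$ through $f$. For $s\in\mathbb Q$, consider the flow $\phi_s=\phi+s\,Z\otimes c$. The coefficients of $e_1$ and $e_2$ in $Z$ differ by $\pm1$, and so do those of $e_1'$ and $e_2'$. Hence
$$\begin{aligned}
\phi_s(f)^2&=s^2c^2,\\
\phi_s(e_2)^2-\phi_s(e_1)^2&=\pm2s\,cv+O(s^2),\\
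\phi_s(e_2')^2-\phi_s(e_1')^2&=\pm2s\,cv'+O(s^2).
\end{aligned}$$

The edges other than $f,e_2,e_2'$ correspond to the edges of $\Gamma_0$, and on them $\phi_s=\phi+O(s)$. In the exterior product, we may replace the factors for $e_2$ and $e_2'$ by the two differences above. This gives
$$(\phi_s)_*P(\Gamma,o)=\pm4s^4\,\psi\wedge c^2\wedge cv\wedge cv'+O(s^5).$$
The left side is a polynomial in $s$ with all its values in $U(N)$. Therefore each of its coefficients lies in $U(N)$. ∎

**Proposition 4.2.** *For every $g\ge2$, we have $U(N)=\Lambda^{3g-3}S^2N$.*

*Proof.* For $g=2$ and $g=3$, the right side is one-dimensional. The theta graph and the tetrahedron are 3-edge-connected, so the claim follows from Theorem A(2).

Let $g\ge4$, and assume the claim for $g-1$. If $U(N)$ were a proper submodule, then by Theorem 2.1 it would be annihilated by some $\xi_D$ with $|D|=3g-3$. So it suffices to find, for each such $D$, an element of $U(N)$ on which $\xi_D$ is nonzero.

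We need two observations about $D$.

- We have $(1,3)\in D$, and hence $(1,1),(1,2)\in D$. Otherwise $D$ would be contained in $\{(1,1),(1,2),(2,2)\}$.
- We have $(4,g)\notin D$. Otherwise $D$ would contain four full rows, and $|D|\ge4g-6>3g-3$.

By the second observation, the elements of $D$ that involve the index $g$ are among $(1,g),(2,g),(3,g)$. For $i=1,2,3$, put
$$r_i=\begin{cases}(i,g)&\text{if }(i,g)\in D,\\(1,i)&\text{otherwise.}\end{cases}$$
These are three distinct elements of $D$. No element of $D'=D\setminus\{r_1,r_2,r_3\}$ involves the index $g$.

Let $N'$ be the span of $x_1,\dots,x_{g-1}$. Since $|D'|=3g-6$, the induction hypothesis gives
$$\psi=\bigwedge_{(i,j)\in D'}x_ix_j\in U(N').$$
We apply Lemma 4.1 with $c=x_1+x_g$, $v=x_2$ and $v'=x_3$. It shows that $\psi\wedge q_1\wedge q_2\wedge q_3\in U(N)$, where
$$q_1=x_1^2+2x_1x_g+x_g^2,\qquad q_2=x_1x_2+x_2x_g,\qquad q_3=x_1x_3+x_3x_g.$$

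The factors of $\psi$ are exactly the basis vectors indexed by $D'$. Hence
$$\xi_D(\psi\wedge q_1\wedge q_2\wedge q_3)=\pm\det\bigl(\xi_{r_a}(q_b)\bigr)_{1\le a,b\le3}.$$
For either choice of $r_a$, the corresponding monomial occurs in $q_a$ and in no other $q_b$. The matrix is therefore diagonal with nonzero diagonal entries. ∎

*Proof of Theorem A(3).* If the $S_{\lambda(D)}$-component of $P$ vanished on every 3-valent graph, then $U(N)$ would miss the summand $S_{\lambda(D)}N$. This contradicts Proposition 4.2.

Pairing with this component is thus a nonzero functional on 3-valent graphs with coefficients in $S_{\lambda(D)}H_1$. By (1), it vanishes on the IHX relations. By (2), it vanishes on graphs that are not 3-edge-connected. Hence $\overline{\mathcal A}_g(S_{\lambda(D)}H_1)\ne0$.

It remains to count the diagrams. Taking row lengths identifies them with the partitions of $3g-3$ into distinct parts of size at most $g$. The number $q(n)$ of all partitions of $n$ into distinct parts satisfies $\log q(n)\sim\pi\sqrt{n/3}$ (see [And]). The partitions that have a part larger than $g$ number at most
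$$\sum_{m\le2g}q(m)=\exp\bigl((\pi\sqrt{2/3}+o(1))\sqrt g\bigr),$$
which is negligible compared with $q(3g-3)$. ∎

## 5. Brunnian links and canonical curves

*Proof of Corollary B.* (1) Put $\lambda=\lambda(D)$ and $\mu=\mu(D,j)$. Then
$$S_\mu H^1\cong{\det}^{j}\otimes S_\lambda H_1.$$
Since $j+1$ is even, Lemma 2.2 gives
$$\mathcal P_g(S_\mu H^1)\cong\mathcal A_g({\det}^{j+1}\otimes S_\lambda H_1)\cong\mathcal A_g(S_\lambda H_1).$$
These isomorphisms preserve the underlying graphs. By Theorem A, the left side remains nonzero modulo the graphs that are not 3-edge-connected.

By Schur–Weyl duality, $(H^1)^{\otimes L}$ has the direct summand $S_\mu H^1\otimes[\mu]$, where $[\mu]$ is the irreducible $\mathfrak S_L$-module of type $\mu$. Now (1) follows from Lemma 2.3.

(2) Let $w$ be a nonzero functional on the space in (1), and put $n=g-1+L$. We extend $w$ to all Jacobi diagrams of degree $n$ with legs coloured by $1,\dots,L$. The extension is zero on disconnected diagrams and on diagrams that do not use each colour exactly once.

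Composing $w$ with the inverse of the symmetrization map and with the degree $n$ part of the Kontsevich integral gives a finite type invariant $\nu$ of degree $n$ (see [BN, Oh]).

Let $J$ be a diagram as in (1). Let $\sigma_J$ be the result of surgery on the trivial string link along a graph clasper of shape $J$, whose $i$-th leaf is a meridian of the $i$-th strand. The Kontsevich integral of $\sigma_J$ is $1\pm J$ plus terms of degree greater than $n$ (see [Hab] and [Oh, Appendix E]). Hence $\nu(\sigma_J)=\pm w(J)$, which gives the stated property of $\nu$.

If one strand is removed, the corresponding leaf bounds a disk whose interior misses both the link and the clasper. The surgery is then trivial. Thus $\sigma_J$ is Brunnian. ∎

*Proof of Corollary C.* Fix $D$. By Proposition 4.2, there are a 3-valent graph $\Gamma$ and an isomorphism $\phi\colon H^1(\Gamma)\to N$ with $\xi_D(\phi_*P(\Gamma,o))\ne0$. Write $\phi(e)=\sum_iz_i(e)x_i$. Then $z_1,\dots,z_g$ is a basis of $H_1(\Gamma)$. Up to sign and a power of $2$, the nonzero number above is
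$$\det\bigl(z_i(e)z_j(e)\bigr)_{(i,j)\in D,\ e\in E(\Gamma)}.\tag{5.1}$$

Let $X_\Gamma$ be the stable curve with rational components and dual graph $\Gamma$. Taking residues at the nodes identifies $H^0(X_\Gamma,\omega)$ with $H_1(\Gamma;\mathbb C)$. Taking the coefficients of the double poles identifies $H^0(X_\Gamma,\omega^2)$ with $\mathbb C^{E(\Gamma)}$. Under these identifications, multiplication of sections is the edgewise product of flows. So (5.1) says that the products $z_iz_j$, $(i,j)\in D$, form a basis of $H^0(X_\Gamma,\omega^2)$.

This is an open condition on the frame bundle of the Hodge bundle over $\overline{\mathcal M}_g$, which is irreducible. Hence it holds for a general smooth curve with a general basis. There are finitely many diagrams $D$, so it holds for all of them at once. ∎

## 6. Concluding remarks

If $\mu(D,j)$ has at most $m$ rows, the weight system is already nonzero on diagrams whose legs have $m$ colours. The following table lists some cases with few colours. Even $j$ refers to the even version of the complex, and odd $j$ to Jacobi diagrams.

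| $g$ | $\lambda(D)$ | $j$ | $\mu(D,j)$ |
|---|---|---|---|
| 3 | $(4,4,4)$ | 4 | $\emptyset$ |
| 3 | $(4,4,4)$ | 5 | $(1,1,1)$ |
| 4 | $(5,5,5,3)$ | 5 | $(2)$ |
| 6 | $(6^5,0)$ | 6 | $(6)$ |
| 7 | $(7^4,4,4,0)$ | 7 | $(7,3,3)$ |
| 8 | $(7^6,0,0)$ | 7 | $(7,7)$ |

The odd Vassiliev conjecture asserts that one-coloured Jacobi diagrams with an odd number of legs vanish. It is proved for three loops in [MO] and for four loops in [Kup].

For odd $g$, the number $L$ in Corollary B is odd. So the analogue of the conjecture for commuting coloured legs fails in every odd loop order $g\ge3$, even modulo skeleta with an edge cut of size at most two. For $g=7$, it fails with three colours and thirteen legs.

The components of $P$ give no counterexample with one colour. One colour requires $\lambda_1=\dots=\lambda_{g-1}$. In that case the span of the $\xi_{ij}$, $(i,j)\in D$, is stable under $GL_{g-1}$, so
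$$|D|\in\Bigl\{\tbinom g2,\ \tbinom{g+1}2-1,\ \tbinom{g+1}2\Bigr\}.$$
Together with $|D|=3g-3$, this forces $g\in\{2,3,4,6\}$, and the number of legs is $0$, $2$ or $6$.

**Problem 6.1.** For which $g$ and which positive excess is the cocycle $P$ nontrivial in cohomology? When it is, pair it with families of string links obtained from the Brunnian brackets of [BW].

**Problem 6.2.** Determine $\overline{\mathcal A}_g(V)$ for every irreducible rational representation $V$. Up to powers of the determinant, which nontrivial $V$ other than those in Theorem A give a nonzero space?
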